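\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cclaim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nproblem}{Problem}
\newtheorem*{ntheorem1}{Theorem~1.1}
\newtheorem*{ntheorem2}{Theorem~1.2}
\newtheorem*{ntheorem3}{Theorem~1.3}

\begin{document}

\begin{abstract}
We revisit three theorems of Paolini and Shelah on Hopfian and co-Hopfian abelian groups. Our main result is a one-page proof, by linear algebra, that every infinite cardinal is the size of an absolutely Hopfian torsion-free group. We also give a short proof that a reduced group of size $<\mathfrak{p}$ with infinite $p$-torsion is not co-Hopfian. The remaining theorem, which excludes co-Hopfian groups of size $\lambda$ when $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$, turns out to be false: we construct co-Hopfian groups of every size $\lambda\geq 2^{\aleph_0}$.
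\end{abstract}

\title[Hopfian and co-Hopfian Abelian Groups]{Uncountable Hopfian and co-Hopfian Abelian Groups: Two Short Proofs and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All groups in this paper are abelian. A group is \emph{Hopfian} if its surjective endomorphisms are injective, and \emph{co-Hopfian} if its injective endomorphisms are surjective. It is \emph{absolutely Hopfian} if it is Hopfian in every forcing extension of the universe.

We first recall what is known about the co-Hopfian property. By Beaumont and Pierce \cite{BP}, an infinite reduced co-Hopfian $p$-group is uncountable and has size at most $2^{\aleph_0}$. Crawley \cite{Cr} showed that such groups exist, and Braun and Str\"ungmann \cite{BS} showed that their existence below the continuum is independent of $\mathrm{ZFC}$. Using a black box, Asgharzadeh, Golshani and Shelah \cite{AGS} obtained mixed co-Hopfian groups of every size $\lambda=\lambda^{\aleph_0}>2^{\aleph_0}$.

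As for the Hopfian property, Shelah \cite{Sh} constructed, in every infinite cardinality, a torsion-free group whose endomorphisms are all scalar. Such a group is Hopfian. Below the first $\omega$-Erd\H{o}s cardinal this rigidity can be made absolute (G\"obel and Shelah \cite{GS}), but from that cardinal on it cannot (Eklof and Shelah \cite{ES}). Large absolutely Hopfian groups must therefore be Hopfian for another reason. Against this background Paolini and Shelah \cite{PS} considered the following questions.

\begin{nproblem}
\begin{enumerate}[(1)]
\item How small can an infinite reduced co-Hopfian $p$-group be?
\item Which large cardinalities carry a co-Hopfian group?
\item Which cardinalities carry an absolutely Hopfian group?
\end{enumerate}
\end{nproblem}

We prove one theorem on each question, numbered as in \cite{PS}. The first and the third are theorems of Paolini and Shelah, at full strength. The second refutes \cite[Theorem~1.2]{PS}, according to which no group of size $\lambda$ is co-Hopfian if $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$.

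\begin{theorem}\label{th1}
Let $G$ be a reduced group with $|G|<\mathfrak{p}$. If $\Tor_p(G)$ is infinite for some prime $p$, then $G$ is not co-Hopfian.
\end{theorem}

\begin{theorem}\label{th2}
Every cardinal $\lambda\geq 2^{\aleph_0}$ is the size of a co-Hopfian group.
\end{theorem}

\begin{theorem}\label{th3}
Every infinite cardinal $\lambda$ is the size of an absolutely Hopfian torsion-free group.
\end{theorem}

Our main concern is Theorem~\ref{th3}, for which we know of no earlier proof other than that of \cite{PS}. We keep its plan, which is to produce a well-ordered descending chain of invariant subgroups with factors of rank one. The use of decreasing sequences of ordinals, the idea of listing these sequences again by ordinals, and the final induction along the chain are all due to Paolini and Shelah. They define the chain by a transfinite family of infinitary formulas over two interlocked trees, with infinitely many primes, and they identify the subgroups so defined by comparing supports. The simplification is that two linear operators do all of this. The first deletes the least element of a finite set of ordinals, and its transfinitely iterated images form a chain. The preimage of this chain under the second has factors of dimension one. No formulas and no analysis of supports are needed, and five primes suffice. (That finitely many primes suffice is stated without proof at the end of \cite{PS}.)

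The first operator is a linear version of multiplication by $p$ in Walker's groups \cite{Wa}, and predecessor maps on trees are used similarly by Shelah and Ulrich \cite{SU}. Coding operators by subspaces, and subspaces by divisibility, is a classical technique; see \cite{Br,Co,GS}. We include the few lines that it takes.

For Theorem~\ref{th1} we follow \cite{PS} in using $\mathfrak{p}$ to find a summable sequence of endomorphisms with finite range, and in subtracting their sum from the identity. We choose the sequence so that the sum acts as a shift. This removes the case distinctions and repairs a gap in the original argument (Remark~\ref{gap}). The proofs of Theorems~\ref{th1} and~\ref{th3} use only textbook facts. Theorem~\ref{th2} rests on two published existence theorems, stated as Facts~\ref{crawley} and~\ref{rigid}.

Section~2 contains the preliminaries. Sections 3, 4 and 5 prove Theorems~\ref{th1}, \ref{th2} and \ref{th3}, respectively, and are independent of one another. Section~5 needs only Claim~\ref{coding}.

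\section{Notations and preliminaries}

\begin{notation}
For a group $G$ and a prime $p$, we write $\Tor(G)$ for the torsion subgroup, $\Tor_p(G)$ for its $p$-component, and $p^\omega G$ for $\bigcap_{n<\omega}p^nG$. We write $\Z_{(p)}$ for the ring of rationals with denominator prime to $p$.
\end{notation}

\begin{definition}
The cardinal $\mathfrak{p}$ is the least size of a family of subsets of a countable set such that all finite intersections from the family are infinite, but no infinite set is contained modulo finite in every member of the family.
\end{definition}

\begin{fact}[{\cite[\S27]{Fu}}]\label{summand}
If $G$ is reduced and $\Tor_p(G)\neq 0$, then $G$ has a non-zero cyclic direct summand of $p$-power order.
\end{fact}

The next claim is a form of the classical coding mentioned in the introduction.

\begin{cclaim}\label{coding}
Let $W_1,\dots,W_k$ $(k\geq1)$ be subspaces of a $\Q$-vector space $W$, and let $p_1,\dots,p_k$ be distinct primes. There is a subgroup $G\leq W$ such that:
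\begin{enumerate}[(a)]
\item $W/G$ is torsion;
\item $p_i^\omega G=G\cap W_i$ for every $i$;
\item $qG=G$ for every prime $q\notin\{p_1,\dots,p_k\}$;
\item in any forcing extension, every $\varphi\in\End(G)$ extends to a linear map $W\to W$ which sends each $W_i$ into itself, and which is onto if $\varphi$ is.
\end{enumerate}
\end{cclaim}

\begin{proof}
Let $B_i$ be a basis of a complement of $W_i$ in $W$, and put
\[
L_i=W_i\oplus\bigoplus_{b\in B_i}\Z_{(p_i)}b,\qquad G=L_1\cap\dots\cap L_k .
\]
Each $W/L_i$ is torsion, which gives (a). Each $L_i$ is divisible by all primes other than $p_i$. This gives (c), and it also shows that $G\cap W_i$ is $p_i$-divisible. Since $p_i^\omega G\subseteq p_i^\omega L_i=W_i$, we get (b).

Clauses (a) and (b) quantify only over integers and elements of $W$, so they persist in forcing extensions. There, by (a), $\varphi$ extends linearly to $W=\Q\otimes G$, and the extension is onto if $\varphi$ is. By (a) and (b), $W_i$ is spanned by $p_i^\omega G$, which $\varphi$ maps into itself. This proves (d).
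\end{proof}

\section{Co-Hopfian abelian groups of size $<\mathfrak{p}$}

\begin{ntheorem1}
Let $G$ be a reduced group with $|G|<\mathfrak{p}$. If $\Tor_p(G)$ is infinite for some prime $p$, then $G$ is not co-Hopfian.
\end{ntheorem1}

\begin{proof}
Repeated use of Fact~\ref{summand} gives non-zero $y_n\in\Tor_p(G)$ $(n<\omega)$ such that each $K_m=\bigoplus_{n<m}\langle y_n\rangle$ is a direct summand of $G$. Passing to a subsequence, we may assume that the orders of the $y_n$ are non-decreasing. Fix retractions $\pi_m:G\to K_m$. Let $C$ be the countable set of all maps $\xi\circ\pi_m$ with $m<\omega$ and $\xi\in\Hom(K_m,\Q/\Z)$. For finite $A\subseteq G$ put
\[
X_A=\{(\chi,n)\in C\times\omega:\ \chi\text{ vanishes on }A\text{ and is injective on }\langle y_n\rangle\}.
\]
\begin{enumerate}[$(*_1)$]
\item Every $X_A$ is infinite.
\end{enumerate}
Take $m>|A|$. The finite group $\langle\pi_m(A)\rangle$ has rank less than $m$, so for some $n<m$ it omits an element $s\in\langle y_n\rangle$ of order $p$. Some $\xi\in\Hom(K_m,\Q/\Z)$ vanishes on $\pi_m(A)$ but not at $s$, and then $(\xi\circ\pi_m,n)\in X_A$. So no $X_A$ is empty. If $X_A$ were finite, adding finitely many $y_n$ to $A$ would make it empty. This proves $(*_1)$.

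Since $X_A\cap X_B=X_{A\cup B}$ and $|G|<\mathfrak{p}$, there is an infinite $Y\subseteq X_\emptyset$ contained modulo finite in every $X_A$. Thus:
\begin{enumerate}[$(*_2)$]
\item For each $x\in G$, we have $\chi(x)=0$ for all but finitely many $(\chi,n)\in Y$.
\end{enumerate}
Taking $x=y_n$, we see that each $n$ occurs in only finitely many pairs of $Y$. Now choose $(\chi_i,n_i)\in Y$ recursively, with $n_0<n_1<\cdots$, so that, writing $z_i=y_{n_i}$:
\begin{enumerate}[$(*_3)$]
\item $\chi_i(z_j)=0$ for $j<i$, and $\chi_i(G)$ embeds in $\langle z_{i+1}\rangle$.
\end{enumerate}
At each step only finitely many pairs are excluded. For the first demand this is $(*_2)$. For the second, if $\chi_i=\xi\circ\pi_m$, then $\chi_i(G)$ is cyclic of order dividing that of $y_m$, so any $n_{i+1}\geq m$ will do.

Let $f_i:G\to\langle z_{i+1}\rangle$ be a homomorphism with the same kernel as $\chi_i$. By $(*_2)$, $f=\sum_if_i$ is a well-defined homomorphism from $G$ to $K=\bigoplus_i\langle z_i\rangle$. Suppose that $x-f(x)\in\langle z_0\rangle$. Then $x\in K$. If $x\neq0$, let $x_i\in\langle z_i\rangle$ be its last non-zero coordinate. By $(*_3)$, the coordinate of $x-f(x)$ in $\langle z_{i+1}\rangle$ is $-f_i(x)=-f_i(x_i)$. This is non-zero because $\chi_i$ is injective on $\langle z_i\rangle$, a contradiction. So $x=0$. Hence $\id_G-f$ is injective and its range omits $z_0$.
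\end{proof}

\section{Existence of co-Hopfian abelian groups}

We glue Crawley's groups to a rigid torsion-free group, using the following two results.

\begin{fact}[Crawley \cite{Cr}]\label{crawley}
For every prime $p$ there is an infinite co-Hopfian $p$-group $T_p$ with $p^\omega T_p=0$ and $|T_p|\leq2^{\aleph_0}$.
\end{fact}

\begin{fact}[G\"obel and May \cite{GM}, building on \cite{Co,Sh}]\label{rigid}
For every infinite cardinal $\lambda$ there is a $\Q$-vector space of dimension $\lambda$ with finitely many distinguished subspaces, such that every linear endomorphism sending each of these subspaces into itself is a scalar.
\end{fact}

\begin{ntheorem2}
Every cardinal $\lambda\geq 2^{\aleph_0}$ is the size of a co-Hopfian group.
\end{ntheorem2}

\begin{proof}
Apply Claim~\ref{coding} to the non-zero subspaces given by Fact~\ref{rigid}. We obtain a torsion-free group $A$ of size $\lambda$ and a finite non-empty set $S$ of primes such that:
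\begin{enumerate}[$(*_1)$]
\item
\begin{enumerate}[(a)]
\item every endomorphism of $A$ is multiplication by a rational number;
\item $qA=A$ for every prime $q\notin S$;
\item for every $p\in S$ there is a non-zero $a_p\in p^\omega A$.
\end{enumerate}
\end{enumerate}
For $p\in S$ let $T_p$ be as in Fact~\ref{crawley}, and let $\widehat T_p\supseteq T_p$ be its $p$-adic completion. Then $p^\omega\widehat T_p=0$ and $\widehat T_p/T_p$ is divisible. Moreover $\widehat T_p\neq T_p$. Indeed, a complete $p$-group is bounded by the Baire category theorem, while an infinite bounded group has infinitely many isomorphic cyclic factors in a direct decomposition and so is not co-Hopfian. By injectivity of divisible groups, there is a homomorphism $h_p:A\to\widehat T_p/T_p$ with $h_p(a_p)\neq0$. Put
\[
G=\Big\{(x,\bar t\,)\in A\times\prod_{p\in S}\widehat T_p:\ h_p(x)=t_p+T_p\text{ for all }p\in S\Big\}.
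\]
The projection $G\to A$ is onto, with kernel $T=\bigoplus_{p\in S}T_p$. Hence $\Tor(G)=T$ and $|G|=\lambda$.
\begin{enumerate}[$(*_2)$]
\item For $p\in S$, there is no retraction $\rho:G\to T_p$.
\end{enumerate}
Such a $\rho$ would vanish on the other primary components of $T$. So the map $(x,\bar t\,)\mapsto t_p-\rho(x,\bar t\,)$ would vanish on $T$, and would induce a homomorphism $u:A\to\widehat T_p$ with $u(x)+T_p=h_p(x)$ for all $x\in A$. But $u(a_p)\in p^\omega\widehat T_p=0$, whereas $h_p(a_p)\neq0$. This proves $(*_2)$.

Now let $\varphi\in\End(G)$ be injective. Each $T_p$ is fully invariant and co-Hopfian, so $\varphi(T)=T$. On $G/T\cong A$, the map $\varphi$ induces multiplication by a fraction $m/n$ in lowest terms. Hence $\psi=n\varphi-m\cdot\id_G$ maps $G$ into $T$.

Suppose that some $p\in S$ divides $m$. Then $p\nmid n$, and $\psi$ agrees with $n\varphi$ on the elements of order $p$. So $\psi$ is injective on $T_p$, and therefore restricts to an automorphism $\theta$ of the co-Hopfian group $T_p$. If $\mathrm{pr}:T\to T_p$ is the projection, then $\theta^{-1}\circ\mathrm{pr}\circ\psi$ contradicts $(*_2)$.

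Thus no prime in $S$ divides $m$, and $mA=A$ by $(*_1)$(b). Since $my=(m/n)(ny)$ for $y\in A$, the map induced by $\varphi$ on $G/T$ is onto. Together with $\varphi(T)=T$, this shows that $\varphi$ is onto.
\end{proof}

\begin{remark}\label{gap}
By K\"onig's theorem, $\lambda=(2^{\aleph_0})^{+\omega}$ satisfies $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$. So \cite[Theorem~1.2]{PS} is refutable in $\mathrm{ZFC}$, and so is the non-existence half of the characterization in \cite{AGS}, which is quoted from it.

In the arXiv version of \cite{PS} the error can be located as follows. Step $(*_2)$ in the proof of Claim~3.2 asks that $\id-f_0$ be injective but not surjective on the finite group $L_0\oplus L_1$, which is impossible. The corresponding map $h^0_0$ in step $(*_9)$ of the proof of Theorem~4.1 fixes $z_{(p_0,1)}$, so the endomorphism $\id-f$ built from it is not injective. The proof of Theorem~4.2(1) reuses that step.
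\end{remark}

\section{Absolutely Hopfian abelian groups}

Fix an infinite cardinal $\lambda$, and list the finite subsets of $\lambda$ without repetition as $(s_\alpha:\alpha<\lambda)$. Let $V$ be the $\Q$-vector space with basis $\{e_s:s\subseteq\lambda\text{ finite}\}$. Define linear maps $\sigma,\tau:V\to V$ by
\[
\sigma(e_\emptyset)=e_\emptyset,\qquad
\sigma(e_s)=e_{s\setminus\{\min s\}}\quad(s\neq\emptyset),\qquad
\tau(e_{s_\alpha})=e_{\{\alpha\}}.
\]

\begin{cclaim}\label{linear}
In any forcing extension, a surjective linear map $f:V\to V$ which commutes with $\sigma$ and $\tau$ is injective.
\end{cclaim}

\begin{proof}
Work in the extension. There $\lambda$ is still an ordinal and has the same finite subsets, and we use nothing else about it. For $\alpha\leq\lambda$ put
\[
U_\alpha=\mathrm{span}\{e_s:s\subseteq[\alpha,\lambda)\},\qquad
V_\alpha=\mathrm{span}\{e_{s_\beta}:\alpha\leq\beta<\lambda\}.
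\]
Both chains descend from $U_0=V_0=V$, and at a limit ordinal each term is the intersection of the earlier ones. Also $V_\lambda=0$, and $\dim V_\alpha/V_{\alpha+1}=1$ for $\alpha<\lambda$.
\begin{enumerate}[$(*_1)$]
\item $U_{\alpha+1}=\sigma(U_\alpha)$ for $\alpha<\lambda$, and $V_\alpha=\tau^{-1}(U_\alpha)$ for $\alpha\leq\lambda$.
\end{enumerate}
Indeed, deleting the least element of a subset of $[\alpha,\lambda)$ leaves a subset of $[\alpha+1,\lambda)$, and every finite $t\subseteq[\alpha+1,\lambda)$ arises in this way from $t\cup\{\alpha\}$. For the second equation, $\tau(\sum_\beta q_\beta e_{s_\beta})=\sum_\beta q_\beta e_{\{\beta\}}$ lies in $U_\alpha$ exactly when $q_\beta=0$ for all $\beta<\alpha$.

As $f$ commutes with $\sigma$, the first equation gives $f(U_\alpha)\subseteq U_\alpha$ by induction on $\alpha$. As $f$ commutes with $\tau$, the second then gives:
\begin{enumerate}[$(*_2)$]
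\item $f(V_\alpha)\subseteq V_\alpha$ for all $\alpha\leq\lambda$.
\end{enumerate}
We now prove by induction that:
\begin{enumerate}[$(*_3)$]
\item $f^{-1}(V_\alpha)=V_\alpha$ for all $\alpha\leq\lambda$.
\end{enumerate}
This is clear for $\alpha=0$, and at limits we take intersections. Suppose that it holds for some $\alpha<\lambda$. Since $f$ is onto, $f(V_\alpha)=V_\alpha$. By $(*_2)$, $f$ induces a surjective endomorphism of the one-dimensional space $V_\alpha/V_{\alpha+1}$, which must be injective. As $f^{-1}(V_{\alpha+1})\subseteq f^{-1}(V_\alpha)=V_\alpha$, it follows that $f^{-1}(V_{\alpha+1})=V_{\alpha+1}$.

For $\alpha=\lambda$, $(*_3)$ says that $\ker f=0$.
\end{proof}

\begin{ntheorem3}
Every infinite cardinal $\lambda$ is the size of an absolutely Hopfian torsion-free group.
\end{ntheorem3}

\begin{proof}
Apply Claim~\ref{coding} to $W=V\times V$ and the five subspaces
\[
V\times0,\qquad 0\times V,\qquad \mathrm{graph}(\id_V),\qquad \mathrm{graph}(\sigma),\qquad \mathrm{graph}(\tau).
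\]
The resulting group $G\leq W$ is torsion-free, and it has size $\lambda$ because $W/G$ is torsion. In any forcing extension, let $\varphi\in\End(G)$ be onto. By Claim~\ref{coding}(d), $\varphi$ extends to a surjective linear endomorphism of $W$ preserving the five subspaces. Preservation of the first three means that this map is $(x,y)\mapsto(f(x),f(y))$ for a single linear map $f:V\to V$, which is necessarily onto. Preservation of the last two means that $f$ commutes with $\sigma$ and $\tau$. By Claim~\ref{linear}, $f$ is injective, and hence so is $\varphi$.
\end{proof}

\end{document}
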